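\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Gr}{\mathbb{G}}
\DeclareMathOperator{\ind}{ind}

\title{Severi-Brauer summands of the motive of a generalized
Severi-Brauer variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be arbitrary central simple algebras of degrees $m\ge 2$
and $n$. The integral Chow motive of $\SB(A)$ splits off the motive of
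$\SB_d(B)$ exactly when $d$ is prime to $\ind B$, $[A]=\pm d[B]$ and
$m\le d(n-d)+1$. More generally, we list all Tate twists of Severi-Brauer
motives which split off. For $d$ prime to $\ind B$ and $3\le d\le n-3$ we
write the whole motive as an explicit sum of such twists, unless $B$ is a
division algebra of degree $7$, where this is impossible. The proofs use
semi-invariants of binary forms.
\end{abstract}

\section{Introduction}

Let $B$ be a central simple algebra of degree $n$ and index $e$ over a field
$F$. For $0<d<n$ the generalized Severi-Brauer variety $\SB_d(B)$ is a
twisted form of the Grassmannian $\Gr_d(n)$, of dimension $N=d(n-d)$. Which
motives of ordinary Severi-Brauer varieties occur in its integral Chow
motive?

Zainoulline \cite[Theorem~1.1]{Za06} considered an algebra $A$ of the same
\emph{prime} degree as $B$ which generates the same subgroup of $\Br(F)$. He
proved that $\M(\SB(A))$ is a summand precisely when $[A]=\pm d[B]$. He also
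treated $d=2$ with $n$ odd, and expected the result to hold whenever $d$ and
$n$ are coprime \cite[Remark~1.3]{Za06}. Later work mostly concerns
$\zz/p$-coefficients. Karpenko \cite{Ka13} described the possible
indecomposable summands. Zhykhovich \cite{Zh12} expressed the multiplicities
of Severi-Brauer summands through rational cycles. For a division algebra of
$p$-primary degree and a power $d>2$ of $p$ he showed that the twists
$2,\dots,n-d$ occur. With integral coefficients, Semenov and Zhykhovich
\cite{SZ15} decided when $\M(\SB_d(B))$ is decomposable, and Lin, Sechin and
Shinder \cite{LSS} computed the genus of a Severi-Brauer motive.

In this paper we answer the question completely. The first result confirms
Zainoulline's expectation and removes all his hypotheses.

\begin{thm}\label{main0}
Let $A$ be a central simple $F$-algebra of degree $m\ge2$. Then $\M(\SB(A))$
is a direct summand of $\M(\SB_d(B))$ if and only if
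$$
\gcd(d,e)=1,\qquad [A]=\pm d\,[B]\ \text{ in }\Br(F),\qquad m\le N+1 .
$$
\end{thm}

It is a special case of a criterion for all Tate twists.

\begin{dfn}\label{adm}
Let $2\le d\le n-2$, and let $q>1$ be a divisor of $n$ which is a power of a
prime $p$. Put $T_q=N-q+1$. An integer $j$ is \emph{$q$-admissible} if
$j^*=\min(j,T_q-j)$ is non-negative and the following holds.
\begin{itemize}
\item[(a)] For $3\le d\le n-3$: if $j^*=0$, then $p\nmid d$; if $j^*=1$,
then $q\mid d$; if $j^*=2$, then $4\nmid q$ or $d\not\equiv2 \bmod 4$.
There is no condition if $j^*\ge3$.
\item[(b)] For $d\in\{2,n-2\}$: either $j^*\ge q-1$, or $p$ is odd and $j^*$
is even.
\end{itemize}
\end{dfn}

\begin{thm}\label{main}
Let $A$ be a central simple $F$-algebra of degree $m\ge2$ and let
$2\le d\le n-2$. Then $\M(\SB(A))(i)$ is a direct summand of $\M(\SB_d(B))$
if and only if
\begin{itemize}
\item[\rm(1)] $[A]$ and $[B]$ generate the same subgroup of $\Br(F)$, and
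$0\le i\le N-m+1$;
\item[\rm(2)] for each prime $p\mid e$ the numbers $i,i+q,\dots,i+m-q$ are
$q$-admissible, where $q$ is the $p$-part of $e$;
\item[\rm(3)] if $i=0$ or $i=N-m+1$, then $[A]=\pm d\,[B]$.
\end{itemize}
\end{thm}

So the relation $[A]=\pm d[B]$ is needed only at the two ends of the motive.
When $d$ is prime to $e$ we can also assemble the summands. For
$r\in(\zz/e)^\times$ let $M_r$ be the motive of the Severi-Brauer variety of
the division algebra of class $r[B]$. Let $P(z)$ be the Poincar\'e
polynomial of $\Gr_d(n)$, and put $\Phi_l=1+z+\dots+z^{l-1}$ and $T=N-e+1$.

\begin{thm}\label{dec}
Assume $e>1$ and $\gcd(d,e)=1$.
\begin{itemize}
\item[\rm(1)] If $3\le d\le n-3$ and $B$ is not a division algebra of degree
$7$ or $8$, then $\M(\SB_d(B))$ is isomorphic to
$$
M_d\oplus M_d(T)\oplus M_{1/d}(e)\oplus M_{1/d}(T-e)\oplus
\bigoplus_j M_1(j)^{\oplus\nu_j},
$$
where $\sum_j\nu_jz^j=P/\Phi_e-1-z^e-z^{T-e}-z^T$.
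\item[\rm(2)] If $n=e=8$ and $d\in\{3,5\}$, then
$\M(\SB_d(B))\simeq M_d\oplus M_d(8)\oplus\bigoplus_{j=2}^6M_1(j)$.
\item[\rm(3)] If $n=e=7$ and $d\in\{3,4\}$, or if $n=e\ge5$ is prime and
$d\in\{2,n-2\}$, then $\M(\SB_d(B))$ is not a direct sum of twisted motives
of Severi-Brauer varieties.
\end{itemize}
\end{thm}

\begin{rem}
Theorem~\ref{dec} is the integral counterpart of the decomposition with
finite coefficients in \cite[Proposition~2.4]{CPSZ}. It settles the case of
prime degree. For $d\in\{2,n-2\}$ and composite $n$ we do not decide whether
such a decomposition exists.
\end{rem}

\begin{rem}
For $n=5$ part (3) contradicts the formula
$\M(\SB_2(B))\simeq\M(\SB(A))\oplus\M(\SB(A))(2)$, which the introduction of
\cite{Za06} quotes from \cite[Theorem~2.5]{CPSZ}. That formula holds modulo
$5$ but not integrally. We check this by hand in Remark~\ref{five}.
\end{rem}

The proofs have a local and a global part. Modulo $p$ the problem is to find
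the degrees in which the coefficient of $t^{q-1}$ in
$g(x_1+t,\dots,x_d+t)$ can be non-zero on the Grassmannian, where $g$ is a
symmetric polynomial. We construct a few suitable $g$ and multiply them by
semi-invariants of a binary form. To pass to $\zz$ we modify cycles by
multiples of $e$, as in \cite[\S5]{Za06} and \cite[\S2]{PSZ}. For a single
summand the only obstruction lies in the Chow groups of rank one. For a
complete decomposition it is a determinant.

Section~\ref{prelim} collects known facts. Sections~\ref{rat} and \ref{sb}
study rational cycles and morphisms from Severi-Brauer motives. In
section~\ref{gsb} we deduce Theorems~\ref{main0} and \ref{main} from a
combinatorial proposition, which is proved in section~\ref{comb}. The last
section contains the proof of Theorem~\ref{dec}.

\section{Preliminaries}\label{prelim}

Throughout, $X=\SB_d(B)$, $Y=\SB(A)$ and $b=n-d$. A subscript $s$ denotes
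extension to a separable closure $F_s$. We write $h$ for the hyperplane
class of a projective space, $\omega$ for the Pl\"ucker class of $X_s$, and
$[u,v]$ for an interval of integers.

\begin{ntt}[Chow motives]
We use covariant motives, so the morphisms $\M(Y)(i)\to\M(X)(j)$ form the
group $\CH_{\dim Y+i-j}(Y\times X)$. Over $F_s$ all our motives are sums of
Tate motives. There a morphism $\alpha$ is a family of linear maps
$\alpha_k$ between the free groups $\CH_k$; we call $k$ the \emph{degree}.
For $2\le d\le n-2$ the group $\CH_k(X_s)$ has rank one exactly for
$k=0,1,N-1,N$. By transposition, $\M(Y)(i)$ is a summand of $\M(X)$ if and
only if $\M(Y)(N-m+1-i)$ is.
\end{ntt}

\begin{ntt}[Rational cycles]\label{ratc}
A cycle over $F_s$ is \emph{rational} if it comes from $F$. A \emph{morphism
modulo $l$} is the reduction modulo $l$ of a rational morphism. Summands and
isomorphisms modulo $l$ are understood in this sense. The Galois action on
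our Chow groups is trivial, so transfer gives the first two facts below.
\begin{itemize}
\item[(i)] If all the algebras involved are split by one extension of degree
$e$, then a cycle congruent modulo $e$ to a rational cycle is rational.
\item[(ii)] An extension of degree prime to $p$ does not change the rational
cycles modulo a power of $p$. So, when working modulo a power of $p$, we may
assume that $\ind B$ is the $p$-part $q$ of $e$.
\item[(iii)] If $\beta\alpha\equiv\id \bmod p$, then
$(\beta\alpha)^q\equiv\id\bmod q$. By the Chinese remainder theorem, a
motive which is a summand modulo each prime $p\mid e$ is therefore a summand
modulo $e$. The same holds for isomorphisms.
\end{itemize}
\end{ntt}

\begin{ntt}[Rost nilpotence]\label{rost}
Let $M$ be a twist of a summand of the motive of a projective homogeneous
variety. An endomorphism of $M$ which is the identity over $F_s$ is
invertible \cite[\S8]{CGM}. Hence $\M(Y)(i)$ is a summand of $\M(X)$ if and
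only if there are rational morphisms $\alpha\colon\M(Y)(i)\to\M(X)$ and
$\beta\colon\M(X)\to\M(Y)(i)$ with $\beta\alpha=\id$. If $\M(Y)(i)$ is a sum
of pieces living in disjoint sets of degrees, it suffices to split off each
piece, because the cross terms vanish over $F_s$. This also applies
modulo~$l$.
\end{ntt}

\begin{ntt}[Severi-Brauer varieties]\label{kar}
We use the following results.
\begin{itemize}
\item[(i)] If $D$ is the division algebra Brauer equivalent to $A$ and
$l=\deg D$, then $\M(Y)\simeq\bigoplus_{0\le k<m/l}\M(\SB(D))(kl)$
\cite[Corollary~1.3.2]{Ka96}.
\item[(ii)] $\M(\SB(A))\simeq\M(\SB(A^\op))$ \cite[Criterion~7.1]{Ka00}.
\item[(iii)] If $D$ is a division algebra of $p$-primary degree, all
rational cycles of positive codimension on $\SB(D)$ are divisible by $p$
\cite[Proposition~2.1.1]{Ka96}.
\item[(iv)] If $B$ is Brauer equivalent to such a $D$ and $p\nmid d$, then
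modulo $p$ the motive $\M(X)$ is a sum of twists of $\M(\SB(D))$
\cite[Theorem~3.8]{Ka13}.
\item[(v)] The kernel of $\Br(F)\to\Br(F(Y))$ is generated by $[A]$
\cite{Am55}.
\end{itemize}
\end{ntt}

\begin{ntt}[Divisors]\label{div}
On a product of varieties such as $X$ and $Y$, the rational divisor classes
form the kernel of a homomorphism to $\Br(F)$. It commutes with pull-backs
and sends $h$ to $[A]$ and $\omega$ to $d[B]$ (see \cite[\S2]{MT95}).
\end{ntt}

\section{Rational cycles on products}\label{rat}

This section provides one integral constraint on morphisms, and a criterion
for splitting modulo $p$.

\begin{lem}\label{pic}
Let $m\ge2$ and let $\alpha\colon\M(Y)\to\M(X)$ be rational. Then the
integers $\alpha_0,\alpha_1$ satisfy $\alpha_1[A]=\alpha_0\,d\,[B]$.
\end{lem}

\begin{proof}
The class $\omega\times1-1\times\omega$ on $X\times X$ is rational. Its
pull-back along $\alpha\otimes\id_X$ is
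$\alpha_1(h\times1)-\alpha_0(1\times\omega)$. Now apply \ref{div}.
\end{proof}

\begin{ntt}[The operator $I$]
Fix a prime $p\mid e$ and let $q$ be the $p$-part of $e$. Let
$\Lambda=\mathbb F_p[c_1,\dots,c_d]$ be the ring of symmetric polynomials in
$x=(x_1,\dots,x_d)$, where the $c_k$ are the elementary ones. Regarding the
$x_k$ as Chern roots of the dual tautological bundle gives a surjection
$\Lambda\to\CH^*(X_s)/p$ with $c_1\mapsto\omega$. For $g\in\Lambda$ put
$$
I(g)=\text{the coefficient of $t^{q-1}$ in }g(x+t)=g(x_1+t,\dots,x_d+t).
$$
Let $\Sigma_q$ be the set of all $j$ such that $I(g)$ is non-zero in
$\CH^j(X_s)/p$ for some homogeneous $g$ of degree $j+q-1$.
\end{ntt}

The next lemma is a form of \cite[Theorem~3.4]{Zh12}.

\begin{lem}\label{local}
Let $D$ be a division algebra of degree $q$ which generates the same
subgroup of $\Br(F)$ as $B$, and let $Z=\SB(D)$. Modulo $p$, all
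endomorphisms of $\M(Z)$ are scalars, and $\M(Z)(j)$ is a summand of $\M(X)$
if and only if $j\in\Sigma_q$.
\end{lem}

\begin{proof}
The projection $Z\times X\to Z$ is a Grassmann bundle. Over $F_s$ its dual
tautological bundle has Chern roots $x_k+rh$, where $[B]=\pm r[D]$, so that
$p\nmid r$ (see \cite[Proposition~4.3]{IK00} and \cite[3.1]{Za06}). By the
Grassmann bundle theorem \cite[14.6]{Fu98} and \ref{kar}(iii), the rational
cycles modulo $p$ on $Z\times X$ are exactly the $g(x+rh)$ with
$g\in\Lambda$. Applied to $Z\times Z$, this shows that the endomorphisms of
$\M(Z)$ modulo $p$ form a one-dimensional space.

Morphisms $\alpha\colon\M(Z)(j)\to\M(X)$ and $\beta\colon\M(X)\to\M(Z)(j)$
are thus given by arbitrary $g',g\in\Lambda$ of degrees $N-j$ and $j+q-1$
respectively. Evaluating on the class of a point, we find that $\beta\alpha$
is the scalar $r^{q-1}\deg(g'\cdot I(g))$. The lemma follows by Poincar\'e
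duality on $X_s$.
\end{proof}

By the lemma and \ref{ratc}(ii), the set $\Sigma_q$ lies in $[0,T_q]$ and is
stable under $j\mapsto T_q-j$. It does not change when $d$ is replaced by
$b$, since $\SB_d(B)\simeq\SB_b(B^\op)$. We compute it in
section~\ref{comb}:

\begin{prop}\label{sigma}
For $2\le d\le n-2$, the set $\Sigma_q$ consists of the $q$-admissible
integers.
\end{prop}

\section{Applications to Severi-Brauer motives}\label{sb}

\begin{lem}\label{same}
If $m\ge2$ and $\M(Y)(i)$ is a summand of $\M(X)$, then $[A]$ and $[B]$
generate the same subgroup of $\Br(F)$.
\end{lem}

\begin{proof}
Over $F(\SB(B))$ all cycles on $X$ are rational, hence so is the class of a
point of $Y$. So $A$ splits over this field, and $[A]\in\langle[B]\rangle$
by \ref{kar}(v). Over $F(Y)$ both $\zz(i)$ and $\zz(i+1)$ are summands of
$\M(X)$. By \ref{kar}(v) it remains to prove the following over any field:
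if $\zz(j)$ is a summand of $\M(X)$ and a prime $p$ divides $\ind B$, then
$p\mid j$.

We may assume $B=\mathrm{End}_D(D^l)$, where $D$ is a division algebra of
$p$-primary degree $q>1$. Let $\mathbb G_m$ act on $X$ through a diagonal
cocharacter with $l$ distinct weights. The components of the fixed locus are
the varieties $\prod_k\SB_{d_k}(D)$ with $\sum d_k=d$ and $0\le d_k\le q$.
By \cite[\S3]{Br05}, $\M(X)$ is the sum of their motives, each twisted by
the rank of the positive-weight part of the normal bundle.

The identity of $\zz(j)$ is a sum of composites through these summands. Each
composite is the degree of a zero-cycle on the corresponding component, and
one of them is prime to $p$. As $D$ remains a division algebra over
extensions of degree prime to $p$, that component has all $d_k\in\{0,q\}$.
So it is a point, and its twist is $j$. The tangent space of $X$ at this
point is a sum of copies of $\mathrm{Hom}_D(D,D)$, each of a single weight.
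Hence $q^2\mid j$.
\end{proof}

\begin{lem}\label{norm}
Let $A$ be a division algebra of degree $e>1$ with $[A]=\pm d[B]$. Let
$\alpha\colon\M(Y)\to\M(X)$ be rational, with $\alpha_0$ prime to $e$. Then
$\M(Y)$ has an automorphism $u$ modulo $e$ such that $(\alpha u)_0\equiv1$
and $(\alpha u)_1\equiv\pm1 \bmod e$.
\end{lem}

\begin{proof}
After rescaling, $\alpha_0\equiv1\bmod e$. The exponent $\varepsilon$ of $A$
divides $e$ and has the same prime divisors. By Lemma~\ref{pic} we have
$\alpha_1=\pm(1+c\varepsilon)$ for some $c\in\zz$. By \ref{div} the cycle
$$
\eta=(\varepsilon h\times1)\cdot(h\times1-1\times h)^{e-2}
$$
is a rational endomorphism of $\M(Y)$. It has $\eta_0=0$ and
$\eta_1=(-1)^e\varepsilon$, and all $\eta_k$ are divisible by $\varepsilon$.
So $v=\id+(-1)^ec\,\eta$ has $v_0=1$ and $v_1=1+c\varepsilon$, and all $v_k$
are prime to $e$. Some power of $v$ is inverse to $v$ modulo $e$. Take it
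for $u$.
\end{proof}

\section{Summands of generalized Severi-Brauer varieties}\label{gsb}

We now prove Theorem~\ref{main}, assuming Proposition~\ref{sigma}.

\paragraph{Proof ($\Rightarrow$)}
Condition (1) follows from Lemma~\ref{same} and a comparison of degrees. For
(2), pass to an extension of degree prime to $p$ over which $A$ is Brauer
equivalent to a division algebra $D$ of degree $q$. By \ref{kar}(i) each
$\M(\SB(D))(i+kq)$ with $0\le k<m/q$ is a summand of $\M(X)$. So
Lemma~\ref{local} and Proposition~\ref{sigma} give (2). If $i=0$, a split
injection $\alpha$ has $\alpha_0,\alpha_1\in\{\pm1\}$, and Lemma~\ref{pic}
gives (3). The case $i=N-m+1$ follows by transposition.

\paragraph{Proof ($\Leftarrow$)}
For $e=1$ both motives are sums of Tate motives and the claim is clear. Let
$e>1$. Conditions (1)--(3) pass to the pieces in \ref{kar}(i), so by
\ref{rost} we may assume that $A$ is a division algebra, i.e., $m=e$.

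Let $p\mid e$. By (2), Proposition~\ref{sigma} and Lemma~\ref{local}, each
of the pieces $\M(\SB(D))(i+kq)$ above is a summand modulo $p$. Hence so is
$\M(Y)(i)$. By \ref{ratc}(ii) and (iii) there are rational morphisms
$\alpha,\beta$ with $\beta\alpha\equiv\id\bmod e$. We claim that they can be
chosen so that
\begin{equation}\label{unit}
\alpha_k\equiv\pm1\bmod e\quad\text{for all }
k\in[i,i+e-1]\cap\{0,1,N-1,N\}.
\end{equation}

Suppose $i=0$. Then (2) gives $\gcd(d,e)=1$, so $(n,d)\ne(4,2)$ and
$N\ge n+1$. Thus only $k=0,1$ occur in \eqref{unit}. By (3) we may apply
Lemma~\ref{norm} and replace $(\alpha,\beta)$ by $(\alpha u,u^{-1}\beta)$.
The case $i=N-e+1$ follows by transposition.

Suppose $0<i<N-e+1$. If two values of $k$ occurred in \eqref{unit}, we would
have $i=1$ and $e=N-1$. For $p\mid e$, the admissibility of $1$ would then
give $p\mid d$, hence $p\mid N$, which is absurd. So at most one value
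occurs, and we achieve \eqref{unit} by rescaling.

Each vector $\alpha_k\in\CH_k(X_s)$, $k\in[i,i+e-1]$, is unimodular modulo
$e$. It is congruent to a primitive vector $\alpha'_k$: in rank one by
\eqref{unit}, and in rank $l\ge2$ because
$\mathrm{SL}_l(\zz)\to\mathrm{SL}_l(\zz/e)$ is onto. Choose a linear form
$\gamma_k$ with $\gamma_k(\alpha'_k)=1$ and put
$$
\beta'_k=\beta_k+(1-\beta_k(\alpha'_k))\,\gamma_k .
$$
Then $\beta'\alpha'=\id$. The morphisms $\alpha',\beta'$ are congruent to
$\alpha,\beta$ modulo $e$, so they are rational by \ref{ratc}(i). We
conclude by \ref{rost}. \qed

\paragraph{Proof of Theorem~\ref{main0}}
For $d\in\{1,n-1\}$ the variety $X$ is $\SB(B)$ or $\SB(B^\op)$. Necessity
then follows from Lemma~\ref{pic}, and sufficiency from \ref{kar}(i) and
(ii).

Let $2\le d\le n-2$. Since $0$ is $q$-admissible only if $p\nmid d$,
necessity follows from Theorem~\ref{main}. For sufficiency only (2) needs to
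be checked. For $j\in\{0,q,\dots,m-q\}$ we have $j^*\ge0$, and $j^*$ is
congruent to $0$ or $1-d^2$ modulo $q$. As $p\nmid d$, this excludes $j^*=1$
and settles case (a) of Definition~\ref{adm}. In case (b) the prime $p$ is
odd, and $j^*<q-1$ forces $j^*\in\{0,q-3\}$, so $j^*$ is even. \qed

\section{The proof of Proposition~\ref{sigma}}\label{comb}

By the symmetries of $\Sigma_q$ it suffices to consider $0\le j\le T_q/2$,
and we may interchange $d$ and $b$.

\begin{ntt}[Semi-invariants]
Let $V_l$ be the span of the products of $l$ factors taken from
$c_0=1,c_1,\dots,c_d$. The Schur polynomials $s_\lambda$ with
$\lambda_1\le l$ form a basis of $V_l$, so $V_b$ maps isomorphically onto
the Chow group of $X_s$. Call $w$ \emph{invariant} if $w(x+t)=w(x)$. Let
$W(d,l)$ be the set of degrees of non-zero homogeneous invariants in $V_l$
with coefficients in $\mathbb Q$. These invariants are the semi-invariants
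of degree $l$ of a binary form of degree $d$.

Let $\pi_{d,l}(j)$ be the rank of $\CH^j(\Gr_d(d+l))$. By the
Cayley-Sylvester theorem \cite{Sy78}, the invariants of degree $j$ in $V_l$
form a space of dimension $\pi_{d,l}(j)-\pi_{d,l}(j-1)$ if $j\le dl/2$, and
of dimension $0$ otherwise. For $l\ge2$ and $j\le d$ this difference counts
the partitions of $j$ into parts from $[2,l]$. Since invariants can be
multiplied, we obtain
\begin{gather}
W(d,l)=W(l,d),\qquad W(d,l)+W(d,l')\subset W(d,l+l'),\label{w1}\\
W(d,2)=\{0,2,\dots,2\lfloor d/2\rfloor\},\qquad
W(d,3)\supset\{0\}\cup[2,d].\label{w2}
\end{gather}
The discriminant of a cubic gives $6\in W(3,4)$. Write $d=4k+l$ with
$l=0,1,2,3$. Then $W(3,d)$ contains $6k$, $6k$, $6k+2$, $6k+3$ respectively.
Thus
\begin{equation}\label{w3}
W(d,3)\text{ contains an integer between $3(d-1)/2$ and $3d/2$.}
\end{equation}
\end{ntt}

\begin{lem}\label{mult}
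Let $l>1$ be a divisor of $n$ prime to $d$. Put $T_l=N-l+1$ and
$P/\Phi_l=\sum_{j=0}^{T_l}\mu_jz^j$, so that $\mu_j=\mu_{T_l-j}$, $\mu_0=1$
and $\mu_1=0$.
\begin{itemize}
\item[\rm(a)] If $d,b\ge3$, then $\mu_j>0$ for $2\le j\le T_l-2$. Moreover,
$\mu_l\ge2$ if $l\le T_l/2$.
\item[\rm(b)] If $\min(d,b)=2$ and $0\le j\le T_l/2$, then $\mu_j>0$ if and
only if $j$ is even or $j\ge l$.
\end{itemize}
\end{lem}

\begin{proof}
The product formula for the Gaussian polynomial $P$ shows that $\Phi_l$
divides it. For $j\le T_l/2$ we have
$$
\mu_j=\sum_{k\ge0}\bigl(\pi_{d,b}(j-kl)-\pi_{d,b}(j-kl-1)\bigr).
$$
The terms are non-negative, and the $k$-th one is positive exactly when
$j-kl\in W(d,b)$. In (b) the number $l$ is odd, and the claim follows from
\eqref{w2}.

For (a), first let $l=n$. Then $d$ and $b$ are coprime, so we may assume
that $b$ is odd. By \eqref{w1} and \eqref{w2} the set $W(d,b)$ contains
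$[2,d+(b-3)(d-1)/2]$, and the upper end exceeds $(b-1)(d-1)/2=T_l/2$. Now
let $l<n$ and, say, $d\ge b$. Then $d\ge l+1$, so $W(d,b)\supset[2,l+1]$.
Together with $0\in W(d,b)$, this proves (a) in both cases.
\end{proof}

\paragraph{The case $p\nmid d$.}
Take $l=q$ in Lemma~\ref{mult}. By \ref{kar}(iv), modulo $p$ we have
$\M(X)\simeq\bigoplus\M(Z)(j)^{\oplus\mu_j}$. By Lemma~\ref{local} and the
Krull-Schmidt theorem, $j\in\Sigma_q$ if and only if $\mu_j>0$. So the
proposition follows from Lemma~\ref{mult}.

\medskip
From now on $p$ divides $d$, and hence $b$. Then $c_1\in\Lambda$ is
invariant, so $I(c_1g)=c_1I(g)$. In codimensions up to $\max(d,b)$ the ring
$\CH^*(X_s)/p$ agrees with a polynomial ring in which $\omega$ is a variable
\cite[Example~14.6.6]{Fu98}. As in \cite{Zh12}, we conclude that
\begin{equation}\label{step}
j\in\Sigma_q\text{ and }j<\max(d,b)\quad\Longrightarrow\quad
j+1\in\Sigma_q .
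\end{equation}

\paragraph{The case $p=d=2$.}
We have
$$
I(c_1^ac_2^k)=c_1^a\sum_{u+v=q-1}\binom ku\binom kv x_1^{k-u}x_2^{k-v}.
$$
The binary digits of $u$ and $v$ are complementary. By Lucas' theorem the
sum vanishes for $k<q-1$, and it equals $c_1^{q-1}$ for $k=q-1$. Since
$T_q/2\le b$, a number $j\le T_q/2$ lies in $\Sigma_q$ exactly when
$j\ge q-1$.

\paragraph{The case $d,b\ge3$: small $j$.}
For $j\le3$ the group $\CH^j(X_s)/p$ is the part of $\Lambda$ of degree $j$.

Let $j=0$. Then $I(g)=g(1,\dots,1)$. A monomial $\prod c_k$ of degree $q-1$
has a factor with $p\nmid k$, and for it $p\mid\binom dk$. So
$0\notin\Sigma_q$.

Let $j=1$ and lift $g$ to $\zz$. Then $I(g)=\kappa c_1$ with
$\kappa=\frac{\partial g}{\partial x_1}(1,\dots,1)$, and Euler's identity
gives $d\kappa=q\,g(1,\dots,1)$. So $p\mid\kappa$ if $q\nmid d$. If
$q\mid d$, then $g=c_q$ gives $\kappa=\binom{d-1}{q-1}\equiv1$. Thus
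$1\in\Sigma_q$ if and only if $q\mid d$.

Let $j=2$. We have $c_2(x+t)=c_2-c_1t+\binom d2t^2$, and the leading term in
$t$ of $\sum_k(x_k+t)^{q-1}$ is $-c_1t^{q-2}$. Hence
$I(c_2\sum_kx_k^{q-1})=c_1^2$ if $p\mid\binom d2$ or $q=2$, and then
$2\in\Sigma_q$.

There remains the case $4\mid q$, $d\equiv2\bmod4$. Let $g$ have degree
$q+1$ and write $I(g)=\lambda c_1^2+\lambda'c_2$. The derivation
$\sum\partial/\partial x_k$ sends $I(g)$ to $q$ times the coefficient of
$t^q$ in $g(x+t)$, that is, to $0$. It kills $c_1$ and sends $c_2$ to $c_1$,
so $\lambda'=0$. At the point $x=(y,0,\dots,0)$ we have
$$
\sum_kc_k(x+t)z^k=\bigl(1+yz+t(y+t)z^2\bigr)(1+t^4z^4)^{(d-2)/4}.
$$
So $g(x+t)$ becomes a combination of products $y^a(t(y+t))^kt^{4l}$ with
$a+2k\equiv1\bmod4$. Here either $a\ge3$, or $a=1$ and $k$ is even. In both
cases there is no term with $y^2$. Hence $\lambda=0$ and $2\notin\Sigma_q$.

In this last case $3\in\Sigma_q$. Indeed, if $8\mid q$ we may assume
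$d\equiv6\bmod8$, by interchanging $d$ and $b$. For $g=c_2^3c_4^{q/4-1}$ the
polynomial $g(x+t)$ then specializes to $t^{q-1}(y+t)^3$, so $I(g)\ne0$.

By \eqref{step}, in all cases $[3,\max(d,b)]\subset\Sigma_q$.

\paragraph{The case $d,b\ge3$: large $j$.}
Assume $d\ge b$, so that $2d\ge d+b\ge q$. Let $J_l$ be the set of degrees
of the non-zero polynomials $I(g)$, for homogeneous
$g\in V_l\subset\Lambda$. Then $J_b\subset\Sigma_q$. We must show that $J_b$
contains all $j$ with $d<j\le T_q/2$.

A non-zero invariant over $\mathbb Q$ can be scaled so that it is integral
and non-zero modulo $p$. The ring $\Lambda$ is a domain, and $I(gw)=I(g)w$
for invariant $w$. Hence
\begin{equation}\label{pad}
J_l+W(d,l')\subset J_{l+l'},\qquad J_l+\{0,1\}\subset J_{l+1}.
\end{equation}
Put $a_u=c_{d-u}$ for $0\le u\le d$. The monomials in $a_0,\dots,a_d$ with a
given number of factors are linearly independent. Put
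$$
f_k=a_k(x+t)=\sum_u\binom uk a_ut^{u-k},
$$
and let $C(k_1,\dots,k_l)$ be the coefficient of $t^{q-1}$ in
$f_{k_1}\cdots f_{k_l}$. If it is non-zero, then $ld-q+1-\sum k_i\in J_l$.

\emph{Let $p=2$.} For even $k\in[0,d-2]$ the monomial $a_{q/2-1}^2a_{k+1}$
occurs in $C(0,0,k)$ with coefficient $1$. By \eqref{pad},
$J_4\supset[2d-q+3,\,3d-q+2]$. If $d\ge q-1$, then also $C(0)=a_{q-1}\ne0$,
and \eqref{pad} and \eqref{w2} give $J_4\supset[d-q+1,\,2d-q+2]$. So in any
case $J_4$ contains an interval $[j_0,3d-q+2]$ with $j_0\le d+1$ and at
least two elements. Adding $(b-4)/2$ copies of $W(d,2)$, we find that $J_b$
contains the interval from $j_0$ to
$$
3d-q+2+\tfrac12(b-4)d=\tfrac12T_q+\tfrac12(2d-q+3)>\tfrac12T_q .
$$

\emph{Let $p$ be odd.} Put $\theta=(q-1)/2$, so that $\theta+1\le d$. Fix
$k\in[2,d]$. For $u+v+w=q-1+k$ put
$\sigma(u,v,w)=\binom uk+\binom vk+\binom wk$. Over $\zz$, the coefficient
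of $a_ua_va_w$ in $C(0,0,k)$ is $2\sigma(u,v,w)$ divided by the order of the
stabilizer of $(u,v,w)$ in $S_3$. So $C(0,0,k)=0$ would force
$p\mid\sigma(u,v,w)$ for all such triples in $[0,d]^3$. But
$$
\sigma(k-2,\theta+1,\theta+1)-2\sigma(k-1,\theta,\theta+1)
+\sigma(k,\theta,\theta)=1 .
$$
Therefore $J_3\supset[2d-q+1,\,3d-q-1]$.

If $d\ge q$, then for even $k\in[0,d]$ the monomial $a_{q-1}a_k$ occurs in
$C(0,k)$ with coefficient $2$ (if $k<q-1$) or $1$ (otherwise). By
\eqref{pad}, $J_3\supset[d-q+2,\,2d-q+2]$. So in any case $J_3$ contains an
interval $[j_0,3d-q-1]$ with $j_0\le d$ and at least $d-1$ elements.

Since $p\mid b$, we have $b\ne4$. So $b-3$ is a sum, possibly empty, of $2$s
and $3$s. The subsets of $W(d,2)$ and $W(d,3)$ given by \eqref{w2} and
\eqref{w3} start at $0$ and have steps at most $d-1$. They reach at least
$d-1$ and $3(d-1)/2$ respectively. By \eqref{pad}, $J_b$ contains an
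interval from $j_0$ to at least
$$
3d-q-1+\tfrac12(b-3)(d-1)=\tfrac12T_q+\tfrac12(3d-q-b)\ge\tfrac12T_q .
$$
Proposition~\ref{sigma} is proved. \qed

\section{Complete decompositions}

In this section we prove Theorem~\ref{dec}. Thus $e>1$ and $\gcd(d,e)=1$. We
write $\Phi=\Phi_e$, $P/\Phi=\sum\mu_jz^j$ and
$\Psi=\sum_{k=0}^{e-1}kz^k$. The invariant we use comes from the genus
theory of lattices; for its role in the theory of motives compare
\cite{PSZ,SZ15,LSS}.

\begin{ntt}[Determinants]\label{det}
Let $G=(\zz/e)^\times/\{\pm1\}$, written additively, and let $\bar r$ be the
class of $r$ in $G$. Put $R=G[z^{\pm1}]$. Let $\varphi$ be an isomorphism
modulo $e$ between finite sums of twists of $\M(X)$ and of the $M_r$. Using
any integral bases, define
$$
\det\varphi=\sum_k\overline{\det\varphi_k}\;z^k\in R .
$$
\emph{Two such motives are isomorphic if and only if there is an isomorphism
modulo $e$ between them with $\det\varphi=0$.}

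Necessity is clear. If $\det\varphi=0$, each $\varphi_k$ lifts to an
invertible integral matrix. The lift and its inverse are rational by
\ref{ratc}(i), and it remains to see that \ref{rost} applies. The product
$X'$ of $X$ and the Severi-Brauer varieties involved is a tower of Grassmann
bundles over each of its factors. So our motives are twists of summands of
$\M(X'\times(\mathbb P^1)^l)$ for large $l$.
\end{ntt}

\begin{ntt}[Changing the Brauer class]\label{ver}
Let $D$ be the division algebra of class $[B]$ and let $r>0$ be prime to
$e$. The tensor power map $\SB(D)\to\SB(D^{\otimes r})$ pulls $h$ back to
$rh$. Composing it with the projection from \ref{kar}(i), we get a morphism
$M_1\to M_r$ which acts as $\pm r^k$ in degree $k$. The same construction
for an inverse of $r$ modulo $e$ gives a morphism $M_r\to M_1$. Both
composites are involutions modulo $e$. So $M_1\to M_r$ is an isomorphism
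modulo $e$, with determinant $\bar r\Psi$.

Let $\Gamma_0\subset R$ be the group of determinants of automorphisms of
$M_1$ modulo $e$. It is the same for every $M_r$. Let $\Gamma$ be the
$\zz[z^{\pm1}]$-submodule of $R$ generated by $\Gamma_0$. Scalars show that
$\Phi R\subset\Gamma$. Since $z^2,\dots,z^e$ span $\zz[z^{\pm1}]/(\Phi)$, we
have
\begin{equation}\label{gamma}
\Gamma=z^2\Gamma_0+\dots+z^e\Gamma_0+\Phi R .
\end{equation}
\end{ntt}

\begin{lem}\label{class}
Let $M=\bigoplus_\iota M_{r_\iota}(j_\iota)$ with
$\sum z^{j_\iota}=P/\Phi$, and put $\rho=\sum\bar r_\iota z^{j_\iota}$. Then
there is an isomorphism $\varphi\colon M\to\M(X)$ modulo $e$, and every such
$\varphi$ satisfies $\det\varphi+\rho\Psi\in\Gamma$.
\end{lem}

\begin{proof}
By \ref{ver} we may assume that all $r_\iota=1$. Then $\varphi$ exists by
\ref{kar}(i), (iv) and \ref{ratc}(ii), (iii).

We first show that an automorphism modulo $e$ of a sum of twists of $M_1$
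has its determinant in $\Gamma$. By the Chinese remainder theorem and
\ref{ratc}(ii) we may work modulo $q$, over a field where $M_1$ is a sum of
twists of $\M(Z)$, with $Z$ as in Lemma~\ref{local}. By that lemma the ring
of endomorphisms of $\M(Z)$ modulo $q$ is local. Gaussian elimination then
writes our automorphism as a product of unipotent elementary matrices and a
diagonal matrix. The latter is a direct sum of automorphisms of twists of
$M_1$, as required.

Now we follow the proof of \cite[Proposition~2.4]{CPSZ}. The variety of
flags of ideals of $B$ of reduced dimensions $1$ and $d$ is a projective
bundle over $X$ and a Grassmann bundle over $\SB(B)$
\cite[Theorem~2.1 and its proof]{CPSZ}. So $\bigoplus_{k=0}^{d-1}\M(X)(k)$
is integrally isomorphic to a sum of twists of $M_1$. By counting ranks this
sum is $\bigoplus_{k=0}^{d-1}M(k)$. Comparing this isomorphism with
$\bigoplus\varphi(k)$, we get $\Phi_d\det\varphi\in\Gamma$. We also have
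$\Phi_e\det\varphi\in\Gamma$. As $d$ and $e$ are coprime, $\Phi_d$ and
$\Phi_e$ generate the unit ideal of $\zz[z]$. Hence $\det\varphi\in\Gamma$.
\end{proof}

\paragraph{Proof of (1) and (2).}
In case (1) we have $N\ge2e+1$. This follows from $N\ge3(n-3)$ if $e<n$ or
$n\ge10$, and $N=20$ if $n=e=9$. So $T\ge e+2$. By Lemma~\ref{mult}(a) all
$\nu_j$ are non-negative. In case (2) we have $T=8$ and
$P/\Phi=1+z^2+\dots+z^6+z^8$.

Let $M$ be the direct sum given in the theorem. Its polynomial $\rho$ is
$\bar d(1-z^e)(1-z^{T-e})$ in case (1), and $\bar d(1+z^8)=\bar d(1-z^8)$ in
case (2). Both lie in $\Phi R$. So Lemma~\ref{class} gives an isomorphism
$\varphi\colon M\to\M(X)$ modulo $e$ with $\det\varphi\in\Gamma$. We compose
$\varphi$ with automorphisms of summands of $M$ until $\det\varphi=0$, which
suffices by \ref{det}.

Only the summand $M_d$ is non-zero in degrees $0$ and $1$, and only $M_d(T)$
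in degrees $N-1$ and $N$. Apply Lemma~\ref{norm} to the component
$M_d\to\M(X)$ of $\varphi$, and then to the transpose of the component
$\M(X)\to M_d(T)$ of $\varphi^{-1}$. Afterwards $\det\varphi$ still lies in
$\Gamma$ and is supported in $[2,N-2]$. By Lemma~\ref{mult}(a), $M$ has a
summand with each twist $j\in[2,T-2]$. Automorphisms of these summands
preserve the condition on the support.

In case (1) we use the twists $2,\dots,e$ and \eqref{gamma} to achieve
$\det\varphi\in\Phi R$. The condition on the support then gives
$\det\varphi=\Phi\sum_{j=2}^{T-2}\lambda_jz^j$ with $\lambda_j\in G$. This
is removed by rescaling one summand for each $j$.

In case (2) we have $G=\zz/2$ and $N=15$. The class $28h^6$ is rational,
being a Chern class of the tangent bundle. So
$\id+(28h^6\times1)(h\times1-1\times h)$ and its transpose are automorphisms
of $M_1$ modulo $8$. Their determinants are $z^6(1+z)$ and $1+z$. The twists
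$2,\dots,6$ thus realize $z^k(1+z)$ for $k\in[2,6]\cup[8,12]$, and $z^3\Phi$
supplies $k=7$. So they realize every polynomial supported in $[2,13]$ with
an even number of terms. If $\det\varphi\in\Gamma$ has an odd number of
terms, then so has some element of $\Gamma_0$, and we apply that element
first. \qed

\paragraph{Proof of (3).}
Here $n=e$ is prime, so $\Gamma=\Phi R$ by Lemma~\ref{local}. Suppose that
$\M(X)$ is a sum of twisted Severi-Brauer motives. No Tate motive occurs,
since $X$ has no zero-cycle of degree $1$. By Lemma~\ref{same} and
\ref{kar}(i), $\M(X)$ is isomorphic to a motive $M$ as in Lemma~\ref{class}.
Hence $\rho\Psi\in\Phi R$. We have $(z-1)\Psi\equiv n\bmod\Phi$, and $n$ is
prime to the order of $G$. So $\rho\in\Phi R$.

In the cases listed $T\le n-1$, so $\rho=\lambda\Phi$ with $\lambda\in G$.
As $\mu_1=0$, we get $\lambda=0$. But by Theorem~\ref{main0} the constant
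term of $\rho$ is $\bar d$, which is non-zero because
$d\not\equiv\pm1\bmod n$. \qed

\begin{rem}\label{five}
Let $n=e=5$, $d=2$ and $[A]=2[B]$. The polynomial $c_2+c_1^2$ is invariant
modulo $5$. So the cycle $(\omega\times1-1\times h)^4$ and its product with
$(c_2+\omega^2)\times1$ define a morphism $\M(X)\to M_2\oplus M_2(2)$ modulo
$5$. It pulls the classes $h^k$ back to $\omega^k$ and
$(c_2+\omega^2)\omega^k$. By Pieri's formula its determinants in degrees
$0,\dots,6$ are, up to sign, $1,1,1,1,1,2,2$. Since
$\bar2(z^5+z^6)\notin\Phi R$, there is no integral isomorphism.
\end{rem}

\end{document}
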